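\documentclass[12pt, letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmN}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Int}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\CX}{\mathrm{C}(X)}
\newcommand{\GLc}{\overline{\mathrm{GL}(A)}}
\newcommand{\Meas}{\mathcal M_1(X, \Gamma)}
\newcommand{\um}{\overline{\mu}}

\begin{document}

\title[A short proof of stable rank one]{A short proof of stable rank one for transformation group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

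\begin{abstract}
A short proof is given of the theorem of Li and Niu that $\CX\rtimes\Gamma$ has stable rank one whenever the countable amenable group $\Gamma$ acts freely and minimally, with the uniform Rokhlin property and Cuntz comparison of open sets. The usual rotation of a zero divisor into a nilpotent element is replaced by an explicit factorization into positive and invertible elements, in which one small zero corner is used repeatedly. For $\Gamma=\Int^d$, the two dynamical facts needed in the proof are also verified directly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A unital C*-algebra $A$ has stable rank one, written $\mathrm{tsr}(A)=1$, if its group of invertible elements $\mathrm{GL}(A)$ is dense. This is the lowest value of the noncommutative dimension defined by Rieffel in \cite{Rieffel}. R{\o}rdam established it for the simple unital finite C*-algebras which absorb a UHF algebra or the Jiang-Su algebra $\mathcal Z$ (\cite{RorUHF}, \cite{RorZ}). Elliott, Ho, and Toms established it for simple unital AH algebras with diagonal maps (\cite{EHT}), which need not absorb $\mathcal Z$.

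The C*-algebra of a minimal homeomorphism need not absorb $\mathcal Z$ either (\cite{GK}). Its stable rank was shown to be one by Archey and Phillips in the presence of a Cantor factor (\cite{AP}), and by Alboiu and Lutley in general (\cite{AL}). Li and Niu then treated amenable groups (Theorem 7.8 and Corollary 7.9 of \cite{LN}), using the uniform Rokhlin property (URP) and the Cuntz comparison of open sets (COS) of \cite{Niu1}. The purpose of this paper is to give a short proof of their result.

\begin{thmN}[Theorem \ref{main-thm} and Corollary \ref{cor-Zd}]
Let a countable discrete amenable group $\Gamma$ act freely and minimally on a compact Hausdorff space $X$. If the action has the (URP) and (COS), then $\mathrm{tsr}(\CX\rtimes\Gamma)=1$. In particular, the conclusion holds for every free and minimal action of $\Int^d$.
\end{thmN}

The applications in \cite{LN}, such as cancellation and the Toms-Winter conjecture for these algebras, are deduced there from this theorem, and those deductions are not repeated here.

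The proof in \cite{LN} follows the strategy of \cite{RorUHF}: a zero divisor is multiplied by unitaries until the problem is reduced to nilpotent elements. For this, Rokhlin towers are subdivided, by two nested tilings of $\Gamma$, into an $n\times n$ array of equivalent pieces, and each row of the array must hold its share of the zero corner. The simplest earlier proof known to us is that of Bell, Geffen, and Kerr (\cite{BGK}), who assume dynamical comparison in place of the (COS). They isolate the array as a property called square divisibility, obtain it from Ornstein-Weiss quasitilings, and again rotate to a nilpotent element. The method of \cite{LN} is extended to noncommutative coefficients in \cite{ELNW}.

Our proof uses no array, no tiling theorem, no order zero map, and no rotation. It rests on the fact that $\GLc$ is a multiplicative semigroup containing the positive elements, together with the identity
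\begin{equation}\label{idea}
\begin{pmatrix} c+yz & 0\\ 0&0\end{pmatrix}
=
\begin{pmatrix} 1&0\\ 0&0\end{pmatrix}
\begin{pmatrix} 1&y\\ 0&1\end{pmatrix}
\begin{pmatrix} c&0\\ 0&1\end{pmatrix}
\begin{pmatrix} 1&0\\ z&1\end{pmatrix}
\begin{pmatrix} 1&0\\ 0&0\end{pmatrix}.
\end{equation}
Rokhlin towers allow one to write a finitely supported element of the crossed product as
$$1+a_0+a_1+\cdots+a_n=(1+a_1)\cdots(1+a_n)+a_0,$$
where every $a_i$ is small in the sense of Cuntz comparison. With $c=1$, the identity \eqref{idea} shows that $1+a_i$ becomes a limit of invertible elements when a small zero corner is placed beside it. \emph{The same corner serves all $n$ factors}, however large $n$ is. So the pieces $a_i$ never have to be counted, or compared with one another. One more use of \eqref{idea}, with a second corner, accounts for $a_0$.

Several ingredients are borrowed. The passage to zero divisors is due to R{\o}rdam (\cite{RorUHF}). The idea of moving the zero corner into $\CX$ is from Section 6 of \cite{LN}; we shorten that step by allowing invertible elements in place of unitaries. For a single factor, \eqref{idea} is a form of the familiar fact that $a\oplus 0$ is a limit of invertible matrices, and related factorizations, into nilpotent elements, are used in \cite{Robert} and \cite{FLL}. The contribution of this paper is Proposition \ref{factor}, and the observation that its hypotheses follow almost at once from the (URP) and (COS).

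The proof occupies Sections \ref{sec-factor}--\ref{sec-main} and uses no result of \cite{LN}. The case of $\Int^d$ follows, as in \cite{LN}, from Niu's theorem that such actions have the (URP) and (COS) (\cite{Niu2}). Section \ref{sec-Zd} is a supplement which shows how to avoid this citation as well.

\section{Notation and preliminaries}

\subsection{Topological dynamical systems}
Throughout, $\Gamma$ is a countable discrete amenable group with unit $e$, acting from the right on a non-empty compact Hausdorff space $X$. The action is minimal if every orbit is dense, and free if every stabilizer is trivial. The invariant regular Borel probability measures form a non-empty weak* compact set $\Meas$. For a Borel set $E\subseteq X$, put
$$\um(E)=\sup\{\mu(E): \mu\in\Meas\}.$$
This set function is subadditive and invariant. The following facts are standard.

\begin{lem}\label{basic}
Let $R\subseteq X$ be closed, and let $E\subseteq X$ be open and non-empty.
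\begin{enumerate}
\item\label{nbhd} If $\um(R)<\eta$, then $\um(V)\leq\eta$ for some open set $V\supseteq R$.
\item\label{full} If the action is minimal, then $\inf\{\mu(E):\mu\in\Meas\}>0$.
\item\label{copies} If the action is free and minimal and $\Gamma$ is infinite, then, for any $m\in\mathbb N$, the set $E$ contains $m$ mutually disjoint translates of some non-empty open set.
\end{enumerate}
\end{lem}

\begin{proof}
As $V$ runs over the open neighbourhoods of $R$, the sets $\{\mu:\mu(\overline V)<\eta\}$ form an open cover of $\Meas$. Take a finite subcover and intersect the corresponding neighbourhoods; this gives \eqref{nbhd}. For a minimal action, finitely many translates of $E$ cover $X$, which gives \eqref{full}. It also shows that an infinite orbit $x\Gamma$ has $m$ distinct points in $E$, and then a small neighbourhood of $x$ satisfies \eqref{copies}.
\end{proof}

\subsection{Crossed product C*-algebras}
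The finite sums $\sum_{\gamma\in K}f_\gamma u_\gamma$, with $f_\gamma\in\CX$, are dense in $A=\CX\rtimes\Gamma$. The canonical unitaries satisfy $(u_\gamma fu_\gamma^*)(x)=f(x\gamma)$. Hence, if $f, g\in\CX$ vanish outside $U$ and $V$ respectively, then
\begin{equation}\label{disjoint}
U\gamma\cap V=\emptyset\quad\Longrightarrow\quad fu_\gamma g=0.
\end{equation}
The map $\sum f_\gamma u_\gamma\mapsto f_e$ extends to a faithful conditional expectation $\mathbb E: A\to\CX$ (Proposition 4.1.9 of \cite{BO}). If the action is minimal, then $\mathbb E$ followed by any $\mu\in\Meas$ is a faithful trace. So $A$ is finite: an element $a$ is invertible as soon as $\abs{a}$ or $\abs{a^*}$ is.

\subsection{Cuntz subequivalence}
Let $a, b$ be elements of a C*-algebra, with $b$ positive. We write $a\precsim b$ if $a$ is a limit of elements of the form $ybz$. Note that $a$ is not required to be positive, and that $a\precsim b$ implies $sat\precsim b$ for all $s, t$.

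We use the following elementary properties for positive elements (see Section 2 of \cite{RorUHF2}). The relation is transitive. One has $a+b\precsim a\oplus b$, and the reverse holds if $ab=0$. If $(a-\eps)_+\precsim b$ for all $\eps>0$, then $a\precsim b$. Finally, $f\precsim g$ whenever $f, g\in\CX^+$ and $\{f>0\}\subseteq\{g>0\}$.

\subsection{The properties (URP) and (COS)}

\begin{defn}[\cite{Niu1}]
The action has the (URP) if, given a finite set $K\subseteq\Gamma$ containing $e$ and given $\eps>0$, one can find open sets $B_1, ..., B_S\subseteq X$ and finite sets $F_1, ..., F_S\subseteq\Gamma$ such that
\begin{enumerate}
\item $\abs{F_sK\,\Delta\, F_s}<\eps\abs{F_s}$ for each $s$,
\item the levels $B_s\gamma$, where $\gamma\in F_s$ and $1\leq s\leq S$, are mutually disjoint, and
\item $\mu(X\setminus\bigcup_s B_sF_s)<\eps$ for all $\mu\in\Meas$.
\end{enumerate}
The pair $(B_s, F_s)$ is called a tower with base $B_s$ and shape $F_s$.
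\end{defn}

\begin{defn}[\cite{Niu1}]\label{def-COS}
The action has the (COS) if there are $\lambda>0$ and $m\in\mathbb N$ with the following property: if $g, f\in\CX^+$ satisfy
$$\mu(\{g>0\})\leq\lambda\,\mu(\{f>0\}),\quad\mu\in\Meas,$$
then $g\precsim f\oplus\cdots\oplus f$ ($m$ summands) in $\mathrm M_\infty(\CX\rtimes\Gamma)$.
\end{defn}

\section{Square-zero elements and limits of invertible elements}\label{sec-factor}

In a unital C*-algebra $A$, the set $\GLc$ is closed under multiplication. It contains every positive element, and it contains $1+y$ whenever $y^2=0$.

\begin{prop}\label{factor}
Let $A$ be a unital C*-algebra, let $b_0, b_1\in A^+$ satisfy $b_0b_1=0$, and put
$$D=\{a\in A: ab_j=b_ja=0,\ j=0, 1\}.$$
Suppose that $a_0, a_1, ..., a_n\in D$ satisfy
\begin{enumerate}
\item\label{small} $a_0\precsim b_0$ and $a_1, ..., a_n\precsim b_1$ in $A$, and
\item\label{orth} $a_ia_j=0$ for $1\leq i<j\leq n$.
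\end{enumerate}
Then
$$h(1+a_0+a_1+\cdots+a_n)h'\in\GLc,\quad h, h'\in D^+.$$
\end{prop}

\begin{proof}
By \eqref{orth}, the element in question is equal to
\begin{equation}\label{product}
h\big((1+a_1)\cdots(1+a_n)+a_0\big)h'.
\end{equation}
Condition \eqref{orth} will not be used again. Since \eqref{product} is continuous in $a_0, ..., a_n$, we are free to replace these elements by approximations.

By \eqref{small}, one can approximate $a_0$ by an element $tyb_0zt$, and each of $a_1, ..., a_n$ by an element $ty(b_1-\eps)_+zt$. Here $y, z\in A$ depend on the index, $t\in D^+$ comes from an approximate unit of the C*-algebra $D$, and $\eps>0$ is small. These approximations lie in $D$. So, with $c_0=b_0^{1/2}$ and $c_1=(b_1-\eps)_+^{1/2}$, we may assume that $a_i=y_iz_i$ for $0\leq i\leq n$, where
$$y_0\in tAc_0,\quad z_0\in c_0At,\qquad y_i\in tAc_1,\quad z_i\in c_1At,\quad 1\leq i\leq n.$$
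As $c_0$ and $c_1$ annihilate $D$, all the elements $y_i$ and $z_i$ have square zero, and $y_0D=Dz_0=\{0\}$.

Put $q=(1-b_1/\eps)_+$. Then $qc_1=c_1q=0$, while $q$ acts as a two-sided unit on every element annihilated by $b_1$ on both sides, in particular on $D$ and on $y_0$. For $1\leq i\leq n$ one has $y_iq=qz_i=0$, and therefore
$$q^2+a_i=q(1+y_i)(1+z_i)q\in\GLc.$$
Write $(1+a_1)\cdots(1+a_n)=1+r$, where $r\in D$. Multiplying the $n$ elements above gives
$$w:=(q^2+a_1)\cdots(q^2+a_n)=q^{2n}(1+r)\in\GLc.$$
Since $h(1+y_0)q=h(1+y_0)$ and $y_0D=Dz_0=\{0\}$, one obtains
\begin{align*}
h(1+y_0)\,w\,(1+z_0)h' &= h(1+y_0)(1+r)(1+z_0)h'\\
&= h(1+r+y_0+z_0+y_0z_0)h'\\
&= h(1+r+a_0)h'.
\end{align*}
The five factors on the left belong to $\GLc$, and the last expression is \eqref{product}.
\end{proof}

\section{Non-invertible elements of $\CX\rtimes\Gamma$}\label{sec-zero}

The next proposition makes room for the elements $b_0$ and $b_1$ inside $\CX$.

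\begin{prop}[cf.~Proposition 3.2 of \cite{RorUHF} and Proposition 6.2 of \cite{LN}]\label{reduce}
Let $(X, \Gamma)$ be free and minimal, and let $A=\CX\rtimes\Gamma$. Suppose that $hAh'\subseteq\GLc$ whenever $h, h'\in\CX^+$ vanish on a common non-empty open set. Then $\mathrm{tsr}(A)=1$.
\end{prop}

\begin{proof}
Let $a\in A$ be non-invertible, and let $\eps>0$. With $\varphi(t)=(1-\eps/t)_+$ and $\varphi(0)=0$, put
$$a'=a\varphi(\abs{a})=\varphi(\abs{a^*})a,\quad b=(\eps-\abs{a})_+,\quad b'=(\eps-\abs{a^*})_+.$$
Then $\norm{a-a'}\leq\eps$ and $a'b=b'a'=0$. Since $A$ is finite, $b$ and $b'$ are non-zero. It is enough to show that $a'\in\GLc$.

As $\mathbb E$ is faithful, we may rescale $b$ so that $\mathbb E(b)(x_0)=1$ at some point $x_0$. Choose a finite sum $c=\sum_{\gamma\in K}f_\gamma u_\gamma$, with $e\in K$, such that $\norm{(b-1)-c}<1/2$. Then $\abs{f_e(x_0)}<1/2$. By freeness, $x_0$ has an open neighbourhood $U$ such that $\abs{f_e}<1/2$ on $U$ and $U\gamma\cap U=\emptyset$ for $\gamma\in K\setminus\{e\}$. Let $f: X\to[0, 1]$ be continuous, zero outside $U$, and equal to $1$ near $x_0$. By \eqref{disjoint}, $fcf=f_ef^2$, and hence
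$$\norm{f(b-1)f}<1.$$
In any unital ring, $1+st$ is invertible if and only if $1+ts$ is. It follows that $w:=1+(b-1)f^2$ is invertible. Since $a'b=0$,
$$a'w=a'h',$$
where $h':=1-f^2\in\CX^+$ vanishes near $x_0$.

The same argument, applied to $(a')^*$ and $b'$, gives an invertible element $v$ with $va'=h_1a'$, where $h_1\in\CX^+$ vanishes on a non-empty open set. By minimality, there is $\gamma\in\Gamma$ such that $h:=u_\gamma h_1u_\gamma^*$ and $h'$ vanish on a common non-empty open set. Then
$$(u_\gamma v)a'w=h(u_\gamma a')h'\in\GLc,$$
and so $a'\in\GLc$.
\end{proof}

\section{Stable rank of $\CX\rtimes\Gamma$}\label{sec-main}

Each of the two hypotheses enters through one lemma. The first says that Rokhlin towers can be sliced into thin ones.

\begin{lem}\label{cover}
Suppose that $\Gamma$ is infinite and $(X, \Gamma)$ has the (URP). For any finite set $K\subseteq\Gamma$ containing $e$ and any $\eta\in(0, 1)$, there is an open cover $V_0, V_1, ..., V_n$ of $X$ such that
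\begin{enumerate}
\item $\um(V_i)\leq\eta$ for $0\leq i\leq n$, and
\item $V_iK\cap V_j=\emptyset$ for distinct $i, j\in\{1, ..., n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take towers $(B_s, F_s)$ for $K$ and $\eps=\eta/(2\abs{K}+2)$, and put $F_s^\circ=\{\gamma\in F_s:\gamma K\subseteq F_s\}$. Since $\abs{F_s\setminus F_s^\circ}\leq\abs{K}\abs{F_sK\setminus F_s}\leq\eps\abs{K}\abs{F_s}$, the set $Y=\bigcup_sB_sF_s^\circ$ satisfies
$$\um(X\setminus Y)\leq\eps+\eps\abs{K}=\eta/2.$$

Put $\delta=\eta/(3\sum_s\abs{F_s})$. Apply the (URP) again, with tolerance $\delta$ and a finite set $K'\ni e$ such that $\abs{K'}\geq2/\delta$. Each of the new shapes $F$ satisfies $2\abs{F}\geq\abs{FK'}\geq2/\delta$. So the new levels $W_1, ..., W_n$ are disjoint open sets with $\um(W_i)\leq\delta$, and the complement $Z$ of their union has $\um(Z)\leq\delta$. Define
$$V_i=\bigcup_s(B_s\cap W_i)F_s^\circ,\quad 1\leq i\leq n.$$
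Then $\um(V_i)\leq\eta/3$. Both $V_i$ and $V_iK$ lie in $\bigcup_s(B_s\cap W_i)F_s$, and these last sets are disjoint for different $i$. Finally, the closed set $R=X\setminus(V_1\cup\cdots\cup V_n)$ is contained in $(X\setminus Y)\cup\bigcup_sZF_s$, so $\um(R)\leq\eta/2+\eta/3<\eta$. Let $V_0$ be the neighbourhood of $R$ given by Lemma \ref{basic}\eqref{nbhd}.
\end{proof}

\begin{lem}\label{compare}
Suppose that $\Gamma$ is infinite and $(X, \Gamma)$ is free, minimal, and has the (COS). For any non-zero $b\in\CX^+$, there is $\eta>0$ such that $g\precsim b$ in $\CX\rtimes\Gamma$ whenever $g\in\CX^+$ and $\um(\{g>0\})\leq\eta$.
\end{lem}

\begin{proof}
Let $\lambda$ and $m$ be as in Definition \ref{def-COS}. By Lemma \ref{basic}\eqref{copies}, some non-zero $f\in\CX^+$ has $m$ mutually orthogonal translates which vanish outside $\{b>0\}$. These translates are unitarily equivalent to $f$, so the direct sum of $m$ copies of $f$ is Cuntz subequivalent to $b$. Take $\eta=\lambda\inf_\mu\mu(\{f>0\})$, which is positive by Lemma \ref{basic}\eqref{full}.
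\end{proof}

\begin{thm}\label{main-thm}
If a free and minimal action of a countable discrete amenable group $\Gamma$ on a compact Hausdorff space $X$ has the (URP) and (COS), then $\mathrm{tsr}(\CX\rtimes\Gamma)=1$.
\end{thm}

\begin{proof}
Put $A=\CX\rtimes\Gamma$. If $\Gamma$ is finite, then $X$ is a single free orbit and $A$ is a matrix algebra. So assume that $\Gamma$ is infinite.

Let $h, h'\in\CX^+$ vanish on a non-empty open set $E$. By Proposition \ref{reduce} and density, it suffices to show that $hah'\in\GLc$ for each finite sum $a=\sum_{\gamma\in K}f_\gamma u_\gamma$, where $e\in K$.

Choose $k\in\CX^+$ which is equal to $1$ outside $E$ and vanishes on a non-empty open set $E'\subseteq E$. By Lemma \ref{basic}\eqref{copies}, there are non-zero $b_0, b_1\in\CX^+$ which vanish outside $E'$ and satisfy $b_0b_1=0$. Let $\eta\in(0, 1)$ satisfy Lemma \ref{compare} for both $b_0$ and $b_1$. Let $g_0, ..., g_n$ be a partition of unity subordinate to the cover given by Lemma \ref{cover} for $K$ and $\eta$, and put
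$$a_i=kg_i(a-1)k,\quad 0\leq i\leq n.$$

The elements $h, h', a_0, ..., a_n$ are annihilated on both sides by $b_0$ and $b_1$. Each $g_i$, and hence each $a_i$, is Cuntz subequivalent to both $b_0$ and $b_1$. For $1\leq i<j\leq n$, \eqref{disjoint} gives $g_i(a-1)g_j=0$, and so $a_ia_j=0$. Since $hk=h$ and $kh'=h'$, Proposition \ref{factor} yields
\[
hah'=h\big(1+k(a-1)k\big)h'=h(1+a_0+\cdots+a_n)h'\in\GLc.\qedhere
\]
\end{proof}

\begin{cor}\label{cor-Zd}
For every free and minimal action of $\Int^d$ on a compact Hausdorff space $X$, one has $\mathrm{tsr}(\CX\rtimes\Int^d)=1$.
\end{cor}

\begin{proof}
Such actions have the (URP) and (COS) (Theorems 4.2 and 5.5 of \cite{Niu2}). Alternatively, the proof of Theorem \ref{main-thm} uses these properties only through the conclusions of Lemmas \ref{cover} and \ref{compare}. Both conclusions are verified directly in the next section, with no countability assumption on $X$.
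\end{proof}

\begin{rem}
Freeness was used only to obtain an infinite orbit in Lemma \ref{basic}\eqref{copies}, and at the point $x_0$ in Proposition \ref{reduce}, which can be any point of the open set $\{\mathbb E(b)>0\}$. So Theorem \ref{main-thm} holds, with the same proof, if the points with trivial stabilizer are merely dense.
\end{rem}

\section{Two remarks on $\Int^d$-actions}\label{sec-Zd}

This section is not needed for Theorem \ref{main-thm}; it makes Corollary \ref{cor-Zd} independent of \cite{Niu2}. Fix a free and minimal action of $\Int^d$, $d\geq1$, and write it additively as $(x, \gamma)\mapsto x+\gamma$.

\subsection{The conclusion of Lemma \ref{cover}}
As in \cite{GLT} and \cite{Niu2}, we divide the orbits into weighted Voronoi cells. Their boundaries are estimated here by integrating a second difference.

Let $K\ni0$ be finite, put $N=1+\max_{\kappa\in K}\abs{\kappa}_1$, and let $M\in\mathbb N$. Choose a non-zero $\rho\in\CX^+$ such that $U=\{\rho>0\}$ is disjoint from $U+\gamma$ whenever $0<\abs{\gamma}_\infty\leq M$. In particular, $\um(U)\leq1/M$. With $\abs{\,\cdot\,}$ the Euclidean norm, put
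$$s_\gamma(x)=\abs{\gamma}^2+\frac{1}{\rho(x+\gamma)}\in(0, \infty]\quad\mathrm{and}\quad\psi(x)=\inf_{\gamma\in\Int^d}s_\gamma(x).$$
By minimality and compactness, $\psi$ is bounded. So the infimum is attained, and only at elements of a finite set $F$ independent of $x$. Hence $\psi$ is continuous. Call $x+\gamma$ a centre of $x$ if $s_\gamma(x)=\psi(x)$; all centres lie in $U$.

For $\gamma\in F$, let $Y_\gamma$ be the set of those $x$ for which $x+\gamma$ is the only centre of every point of $x+K$. The sets $Y_\gamma$ are open and disjoint, and $Y_\gamma+\gamma\subseteq U$. With $Y$ their union, we claim that
\begin{equation}\label{voronoi}
\um(Y_\gamma)\leq1/M\quad\mathrm{and}\quad\um(X\setminus Y)\leq dN^2/M.
\end{equation}

Only the second inequality needs proof. For $v\in\Int^d$, one has
$$s_{\gamma-v}(x+v)=s_\gamma(x)-2\langle\gamma, v\rangle+\abs{v}^2.$$
Let $x+\gamma$ be a centre of $x$, and let $x+\gamma'$ be a centre of $x+\kappa$. Then $s_{\gamma'-\kappa}(x+\kappa)\leq s_{\gamma-\kappa}(x+\kappa)$, that is, $s_{\gamma'}(x)\leq\psi(x)-2\langle\gamma-\gamma', \kappa\rangle$. Combining this with $\psi(x+v)\leq s_{\gamma-v}(x+v)$ and $\psi(x-v)\leq s_{\gamma'+v}(x-v)$ gives
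$$\Delta_v(x):=2\abs{v}^2+2\psi(x)-\psi(x+v)-\psi(x-v)\geq2\langle\gamma-\gamma', v+\kappa\rangle.$$
The choice $\kappa=0$, $\gamma'=\gamma$ shows that $\Delta_v=\Delta_{-v}\geq0$ everywhere. If $x\notin Y$, one can choose $\kappa\in K$ and $\gamma'\neq\gamma$, and then $\abs{\gamma-\gamma'}_\infty>M$. For one of the vectors $v=\pm Ne_i$, where $e_1, ..., e_d$ is the standard basis, it follows that $\Delta_v(x)\geq2M$. Thus the non-negative function $\sum_i\Delta_{Ne_i}$ is at least $2M$ outside $Y$. Its integral is $2dN^2$ for every invariant probability measure, and this proves \eqref{voronoi}.

Given $\eta$, fix $M\geq2dN^2/\eta$ and the corresponding sets $F$ and $Y_\gamma$, and put $\delta=\eta/(3\abs{F})$. A second use of \eqref{voronoi}, with a larger $M$, gives disjoint open sets $W_1, ..., W_n$ with $\um(W_i)\leq\delta$ and $\um(X\setminus\bigcup_iW_i)\leq\delta$. Let
$$V_i=\bigcup_{\gamma\in F}\big(Y_\gamma\cap(W_i-\gamma)\big)$$
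be the set of points of $Y$ whose centre lies in $W_i$. Every point of $V_i+K$ has its only centre in $W_i$, so $(V_i+K)\cap V_j=\emptyset$ for $i\neq j$. Moreover, $\um(V_i)\leq\eta/3$ and $\um(X\setminus\bigcup_iV_i)\leq\eta/2+\eta/3$. Lemma \ref{basic}\eqref{nbhd} provides $V_0$.

\subsection{The conclusion of Lemma \ref{compare}}
Comparison for groups of polynomial growth is proved in \cite{Nar} by a greedy argument based on doubling. The following variant transports continuous functions instead of sets.

Let $b\in\CX^+$ have norm one. Put $\beta=\inf_\mu\int b\,\mathrm d\mu>0$ and $\eta=2^{-d-3}\beta$. Let $g\in\CX^+$ satisfy $\um(\{g>0\})\leq\eta$, let $\eps>0$, and put $f=2\min\{g/\eps, 1\}$. Then $\int f\,\mathrm d\mu\leq2^{-d-2}\beta$ for every invariant probability measure $\mu$. Weak* cluster points of orbit averages over growing cubes are invariant. So, for a large cube $L=\{\gamma_1, ..., \gamma_l\}$, all averages of $b$ over $L$ exceed $\beta/2$, and all averages of $f$ over $L-L$ are less than $2^{-d-1}\beta$. Since $\abs{L-L}\leq2^d\abs{L}$,
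\begin{equation}\label{mass}
\sum_{\gamma\in L-L}f(x+\gamma)<\sum_{\gamma\in L}b(x+\gamma),\quad x\in X.
\end{equation}

Starting from $f_0=f$ and $b_0=b$, define non-negative continuous functions, for $1\leq j\leq l$, by
\begin{gather*}
t_j(x)=\min\{f_{j-1}(x),\ b_{j-1}(x+\gamma_j)\},\\
f_j(x)=f_{j-1}(x)-t_j(x),\qquad b_j(x)=b_{j-1}(x)-t_j(x-\gamma_j).
\end{gather*}
Put $U_j=\{t_jf_j>0\}$. On $U_j+\gamma_j$ one has $b_{j-1}>0=b_j$. As the functions $b_j$ decrease, the sets $U_j+\gamma_j$ are disjoint subsets of $\{b>0\}$.

Let $g(x)\geq\eps$, so that $f(x)=2$. If $t_j(x)=0$ for all $j$, then $b_l$ vanishes on $x+L$. Since $\sum_jt_j\leq f$, this gives
$$\sum_{\gamma\in L}b(x+\gamma)=\sum_{j=1}^l\sum_{\gamma\in L}t_j(x+\gamma-\gamma_j)\leq\sum_{\gamma\in L-L}f(x+\gamma),$$
contrary to \eqref{mass}. So there is a first $j$ with $t_j(x)>0$. As $t_j\leq1$, one has $f_j(x)\geq1$, and hence $x\in U_j$. Therefore
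$$(g-\eps)_+\precsim\sum_{j=1}^lt_jf_j\precsim\bigoplus_{j=1}^lt_jf_j\precsim\sum_{j=1}^lu_{\gamma_j}^*(t_jf_j)u_{\gamma_j}\precsim b.$$
This holds for every $\eps>0$, so $g\precsim b$.

\end{document}
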